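# The renormalisation group equation of the perturbed unitary minimal models to five loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow between the unitary minimal models $\mathcal M_m$ and $\mathcal M_{m-1}$ obeys a renormalisation group equation for one coupling, which can be defined without truncating the operator space. We determine this equation through five loops, two orders beyond earlier work. It gives the two-point function of the perturbing field at all distances with relative error $O(m^{-5})$. The same method gives the finite size central charge through order $m^{-7}$, and the flows between $SU(2)$ coset models through four loops.

## 1 Introduction

There are few quantum field theories in which a renormalisation group trajectory can be followed analytically from one interacting fixed point to another. The basic example is the unitary minimal model $\mathcal M_m$, with central charge $c_m=1-\frac{6}{m(m+1)}$, perturbed by $\Phi_{(1,3)}$. For one sign of the coupling it flows to $\mathcal M_{m-1}$, and the two fixed points approach each other as $m\to\infty$.

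Kjærgaard [1] studied this flow with the Wilson–Polchinski equation, truncated to one exponential interaction and a background charge. The result was

$$
\dot g=yg-\pi\frac{m}{m+1}\,\tilde C(g,t)\,g^2,\qquad y=\frac{4}{m+1}. \tag{1.1}
$$

All higher orders are contained in the off-critical structure constant $\tilde C$. It is evaluated in [1] only at $g=0$, so the explicit content of (1.1) is the one-loop equation of [2,3].

Two loops have been computed by conformal perturbation theory [4,5,6]. Itoi [7], extending a method of Kato, reached three loops by matching the $\beta$-function to the $c$-theorem and to exact conformal data. This is the highest order known to us. The thermodynamic Bethe ansatz [8] gives the finite size energy as the solution of integral equations, but it does not give correlators.

In this paper we use the matching idea of Kato and Itoi, and show exactly how many numbers are unknown at each order. We fix them from the structure constants at both fixed points, the $c$-theorem, and the exact relation between the ultra-violet and infra-red couplings [9,10].

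Let $g$ be Zamolodchikov's coupling, defined in (3.1) below, and let $t$ be the logarithm of the distance. Write $g=g_*(1+z)/2$, where $g_*$ is the infra-red fixed point, so that $-1<z<1$. With $\zeta_3=\zeta(3)$, the main result is

$$
\begin{aligned}
\frac{dt}{dz}={}&\frac{m-z}{2(1-z^2)}-\frac{11}{12m}+\Big(\frac56-7\zeta_3\Big)\frac{z}{m^2}\\
&+\Big[-\frac{439}{240}+7\zeta_3+\Big(\frac{523}{240}-35\zeta_3\Big)z^2\Big]\frac1{m^3}+O(m^{-4}),
\end{aligned}\tag{1.2}
$$

$$
g_*=\frac{\sqrt3}{\pi\sqrt{m^2-1}}\Big(1-\frac{5}{6m^2}-\frac{179}{120m^4}+O(m^{-5})\Big). \tag{1.3}
$$

The first term of (1.2) contains one and two loops. It has the form of the rational $\beta$-function used for the sine-Gordon model in [9,11]. The remaining terms are the three-, four- and five-loop corrections. These are expansions in renormalised perturbation theory, and no claim is made about their convergence.

Section 2 states the known results that we use. Section 3 derives (1.2) and (1.3), and rewrites them in the form (1.1). Section 4 treats the finite size energy and the coset models.

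## 2 Unitary minimal models perturbed by $\Phi_{(1,3)}$

We consider the action

$$
\mathcal A=\mathcal M_m+\lambda\int d^2x\,\Phi(x),\qquad \Phi=\Phi_{(1,3)},\quad \lambda>0, \tag{2.1}
$$

with $\langle\Phi(x)\Phi(0)\rangle_{\mathcal M_m}=|x|^{2y-4}$ and positive structure constant $b=C^\Phi_{\Phi\Phi}$. The field $\theta=y\lambda\Phi$ is proportional to the trace of the energy-momentum tensor. Its connected two-point function defines

$$
F(t)=|x|^4\langle\theta(x)\theta(0)\rangle_c,\qquad t=\ln|x|. \tag{2.2}
$$

We put $a=1/m$, so that $y=4a/(1+a)$. A prime on $y$, $b$ or $P$ denotes the substitution $a\to-a$; in particular $y'=-4/(m-1)$. We also use $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and

$$
\omega(x)=\frac{\Gamma(1+x)}{\Gamma(1-x)},\qquad P=\frac{\omega(y/2)^2}{\omega(y)},\qquad Q=\frac{\omega(3y/4)}{\omega(y/4)^3}. \tag{2.3}
$$

Since $\ln\omega(x)=-2\gamma_Ex-\frac23\zeta_3x^3+O(x^5)$, we have $\ln P=\frac12\zeta_3y^3$ and $\ln Q=-\frac14\zeta_3y^3$ up to $O(y^5)$.

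The derivation rests on four standard results.

**Renormalisability** [2,3]. The operator products of $\Phi$ generate no other nearly marginal scalar field. There is therefore a renormalised coupling $u(t)$ such that

$$
\dot u=B(u,y),\qquad F=B(u,y)^2\,G(u,y), \tag{2.4}
$$

where $B$ and $G$ are power series in both $u$ and $y$. Here $G(0,0)=1$ and $B=u\,(y-\frac{4\pi}{\sqrt3}u+\dots)$. By *$n$ loops* we mean all terms of a $\beta$-function of total degree at most $n+1$ in the coupling and $y$.

**The two fixed points.** The structure constant is [12]

$$
b=\frac{4}{\sqrt3}\,\frac{(m-3)^2}{(m-1)(m-2)}\,P\,Q^{1/2}. \tag{2.5}
$$

(In the version quoted in [1], the factor containing $\Gamma(1\pm y)$ is inverted.) First order perturbation theory involves only the integral
$$\int d^2x\,|x|^{y-2}|1-x|^{y-2}=\pi\frac{\gamma(y/2)^2}{\gamma(y)}=\frac{4\pi P}{y},$$
and gives

$$
F=y^2\lambda^2e^{2yt}\Big(1-\frac{4\pi bP}{y}\,\lambda e^{yt}+\dots\Big),\qquad t\to-\infty. \tag{2.6}
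$$

The flow enters $\mathcal M_{m-1}$ along $\Phi_{(3,1)}$, with eigenvalue $y'$ and a coupling $\lambda'<0$ [2,8]. In the Coulomb gas, the correlators of this field follow from those of $\Phi$ by replacing $\alpha_-^2=\frac m{m+1}$ with $\alpha_+^2=\frac m{m-1}$, which is the substitution $a\to-a$ [12]. Hence for $t\to+\infty$, $F$ has the expansion (2.6) with $(y,b,P,\lambda)$ replaced by $(y',b',P',\lambda')$.

Condensates in the ultra-violet, and operators such as $T\bar T$ in the infra-red, contribute powers of order $m$ of $e^{yt}$ or $e^{y't}$. They do not appear at any finite loop order.

**The $c$-theorem** [2,13]. In our normalisation the sum rule is

$$
6\pi^2\int_{-\infty}^{\infty}F\,dt=c_m-c_{m-1}=\frac{12}{m(m^2-1)}. \tag{2.7}
$$

**The relation between the couplings** [9,10]. In terms of the mass scale $M$ of the thermodynamic Bethe ansatz,

$$
\begin{aligned}
\pi\lambda&=\sqrt3\,\frac{m-2}{m^2-1}\,\frac{\Lambda_+^{\,y}}{\sqrt{\omega(y/4)\,\omega(3y/4)}},&
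\Lambda_+&=M\frac{\sqrt\pi\,\Gamma(\frac{m+1}2)}{2\,\Gamma(\frac m2)},\\
\pi|\lambda'|&=\sqrt3\,\frac{m+2}{m^2-1}\,\frac{\Lambda_-^{\,y'}}{\sqrt{\omega(y'/4)\,\omega(3y'/4)}},&
\Lambda_-&=M\frac{\sqrt\pi\,\Gamma(\frac m2+1)}{2\,\Gamma(\frac{m+1}2)}.
\end{aligned}\tag{2.8}
$$

For $m=6$ and $m=10$ the second line gives $|\lambda'|M^{-y'}=0.04877$ and $0.03712$, in agreement with the fits in [14]. Equation (2.8) is the only input that uses integrability, and it is needed only at five loops.

## 3 The exact renormalisation group

The theory (2.1) is a single trajectory of the renormalisation group. Rather than truncating the effective action, we label the points of this trajectory by a physical quantity. Reflection positivity gives $F>0$, so

$$
g(t)=\int_{-\infty}^t\sqrt{F}\,ds \tag{3.1}
$$

is strictly increasing. This is the coupling for which Zamolodchikov's metric equals one [2]. It obeys a closed equation $\dot g=\beta(g)$ with $F=\beta^2$. This equation is exact, and it includes the effect of every operator generated along the flow.

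### The form of the expansion

From (2.4), $g=\int_0^u\sqrt G\,du$. Hence $\beta=B\sqrt G$ is a power series in $g$ and $y$, of the form $g\,(y-\frac{4\pi}{\sqrt3}g+\dots)$. By the implicit function theorem the bracket has a root $g_*=\frac{\sqrt3}{\pi}a+O(a^2)$. So $\beta$ equals $g(g_*-g)$ times a power series with constant term $4\pi/\sqrt3$.

Now substitute $g=g_*(1+z)/2$. A monomial $g^iy^k$ is of order $a^{i+k}$ and of degree $i$ in $z$. Therefore

$$
\dot z=\frac{2a(1-z^2)}{N(z)},\qquad N=1+\sum_{j\ge1}a^jN_j(z),\qquad \deg N_j\le j,
$$

and the order $a^j$ corresponds to $j+1$ loops.

The slopes of $\beta$ at the two fixed points are $y$ and $y'$, which means $N(\mp1)=1\pm a$. Thus $N-1+az$ is divisible by $1-z^2$, and

$$
\frac{dt}{dz}=\frac{m-z}{2(1-z^2)}+q(z),\qquad q=\sum_{j\ge2}a^{j-1}q^{(j)}(z),\qquad \deg q^{(j)}\le j-2. \tag{3.2}
$$

We normalise the fixed point by

$$
g_*=\eta\,g_0,\qquad g_0=\frac{\sqrt3}{\pi\sqrt{m^2-1}},\qquad \eta=1+O(a).
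$$

At order $j$ there are then $j$ unknown numbers: the coefficients of $q^{(j)}$, and the coefficient of $a^j$ in $\eta$.

Since $g\simeq\lambda e^{yt}$ in the ultra-violet, (3.2) integrates to

$$
t=\frac1y\ln\frac{g_*}{\lambda}+\frac1y\ln\frac{1+z}2+\frac1{y'}\ln\frac{1-z}2+\int_{-1}^zq. \tag{3.3}
$$

Together with $F=(g_*/2)^2(dt/dz)^{-2}$, this gives the two-point function at all distances in parametric form.

### The matching conditions

Equations (2.6) and (3.1) give $\beta=yg-\pi bPg^2+O(g^3)$. Expanding (3.2) at $z=-1$ gives

$$
\beta=yg\Big[1-\Big(1-\frac y2+2yq(-1)\Big)\frac g{g_*}+\dots\Big].
$$

Comparing these, and repeating the comparison at $z=1$, we obtain

$$
1-a+8a\,q(-1)=\eta\,S(a),\qquad 1+a+8a\,q(1)=\eta\,S(-a), \tag{3.4}
$$

where

$$
S(a)=\frac{\pi bPg_0(1+a)}{y}=\frac{(1+a)^{3/2}(1-3a)^2}{(1-a)^{3/2}(1-2a)}\,P^2Q^{1/2}.
$$

Since $F\,dt=\beta\,dg$, the sum rule (2.7) becomes

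$$
\frac1{\eta^2}=\frac34\int_{-1}^1\frac{(1-z^2)\,dz}{1-az+2a(1-z^2)q(z)}. \tag{3.5}
$$

Finally, $g_*-g\simeq|\lambda'|e^{y't}$ in the infra-red. Inserting this into (3.3), and using $1/y-1/y'=m/2$, gives

$$
\int_{-1}^1q\,dz=\tau-\frac m2\ln\eta,\qquad 
\tau=\frac1y\ln\frac{\lambda}{g_0}-\frac1{y'}\ln\frac{|\lambda'|}{g_0}. \tag{3.6}
$$

The scale $M$ cancels in $\tau$. This condition fixes the renormalisation group time that the flow takes to pass between the fixed points.

### Uniqueness

These conditions determine five loops. We prove a more general statement.

*Suppose that two expansions of the form (3.2) have the same $\lambda$ and $\lambda'$, satisfy (2.7), and have the same first $p$ corrections in (2.6) and in its infra-red counterpart. Then they agree through $2p+3$ loops.*

Let the two expansions first differ at order $j$. Write the differences as

$$
\delta\eta=\epsilon\,a^j,\qquad \delta q=a^{j-1}\frac{dR}{dz},
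$$

where $R$ is a polynomial of degree at most $j-1$, normalised by $R(-1)=\epsilon/4$. By (3.3), the difference in $t$ at fixed $z$ is $a^{j-1}R$ to leading order. At fixed $t$ we therefore have $\delta z=-2a^j(1-z^2)R$. Using $\sqrt F=(g_*/2)(dt/dz)^{-1}$ we find

$$
\delta\ln\sqrt F=a^j\,\Pi(z),\qquad \Pi=\epsilon-2(1-z^2)\frac{dR}{dz}+4zR,\qquad\deg\Pi\le j. \tag{3.7}
$$

To leading order in $a$, the ultra-violet expansion parameter $\pi b\lambda e^{yt}/y$ equals $(1+z)/(1-z)$, and the infra-red one equals its inverse. Agreement of the leading term and $p$ corrections at both ends thus makes $\Pi$ divisible by $(1-z^2)^{p+1}$. The sum rule gives in addition $\int_{-1}^1(1-z^2)\Pi\,dz=0$.

If $j\le2p+2$, the first property makes $\Pi$ a constant multiple of $(1-z^2)^{p+1}$, and the second makes the constant vanish. But if $R\neq0$ has degree $d$, then $\Pi$ has degree $d+1$, with leading coefficient $2d+4$ times that of $R$. Hence $R=0$ and $\epsilon=0$, contrary to the choice of $j$. So $j>2p+2$, which proves the statement.

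Conditions (3.4)–(3.6) are the case $p=1$. It is therefore enough to exhibit one solution of them through $j=4$.

For $j\le3$, condition (3.6) is not needed. Indeed, at leading order (3.4) and (3.5) require

$$
8a\,\delta q(\pm1)=\delta\eta=\frac{3a}4\int_{-1}^1(1-z^2)^2\,\delta q\,dz,
$$

and this has no non-zero solution with $\delta q$ at most linear in $z$.

### The solution

We first expand the data. From the formula for $S$,

$$
\ln S=-a-7a^2-\big(\tfrac{43}3-56\zeta_3\big)a^3-\big(\tfrac{73}2+168\zeta_3\big)a^4+O(a^5).
$$

Hence $S=1-a+S_2a^2+S_3a^3+S_4a^4+\dots$, with

$$
S_2=-\tfrac{13}2,\qquad S_3=-\tfrac{15}2+56\zeta_3,\qquad S_4=-\tfrac98-224\zeta_3. \tag{3.8}
$$

From (2.8), $\tau=f(a)-f(-a)+\ln(\Lambda_+/\Lambda_-)$, where

$$
f(a)=\frac{1+a}{4a}\ln\frac{1-2a}{\sqrt{1-a^2}}+\gamma_E+\frac7{48}\zeta_3y^2+O(y^4).
$$

The odd part of $f$ is $-\frac78a-(\frac{77}{48}+\frac{14}3\zeta_3)a^3+\dots$. Stirling's formula gives $\ln(\Lambda_+/\Lambda_-)=-\frac a2+\frac{a^3}{12}+O(a^5)$. Therefore

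$$
\tau=2\tau_1a+2\tau_3a^3+\dots,\qquad \tau_1=-\tfrac98,\qquad\tau_3=-\tfrac{25}{16}-\tfrac{14}3\zeta_3. \tag{3.9}
$$

The conditions are invariant under $(a,z,q)\to(-a,-z,-q)$, which exchanges the two fixed points. We therefore try

$$
\eta=1+\eta_2a^2+\eta_4a^4,\qquad q=a\,q_0+a^2q_1z+a^3(q_2+q_3z^2).
$$

With this form the second equation in (3.4) follows from the first. The odd orders of (3.5) and the even orders of (3.6) hold identically, as does the order $a$ of (3.4).

With the weight $\frac34(1-z^2)$, the averages of $z^2$ and $z^4$ are $\frac15$ and $\frac3{35}$. The remaining orders of (3.4), (3.5) and (3.6) then read, respectively,

$$
8q_0=\eta_2+S_2,\qquad 8q_1=\eta_2-S_3,\qquad 8(q_2+q_3)=\eta_4+\eta_2S_2+S_4, \tag{3.10}
$$

$$
10\eta_2=8q_0-1,\qquad 56q_2+8q_3=70\eta_4-105\eta_2^2-16q_1+96q_0^2-24q_0+3, \tag{3.11}
$$

$$
q_0=\tau_1-\tfrac14\eta_2,\qquad q_2+\tfrac13q_3=\tau_3-\tfrac14\eta_4+\tfrac18\eta_2^2. \tag{3.12}
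$$

The first equations in (3.10) and (3.11) give $\eta_2=(S_2-1)/9$. Then

$$
\eta_2=-\tfrac56,\qquad q_0=-\tfrac{11}{12},\qquad q_1=\tfrac56-7\zeta_3.
$$

The first equation in (3.12) has not been used. It reads $-\frac{11}{12}=-\frac98+\frac5{24}$, which is true. This tests the form (3.2) against the independent input (2.8).

The three five-loop equations become

$$
\begin{aligned}
q_2+q_3&=\tfrac18\eta_4+\tfrac{103}{192}-28\zeta_3,\\
56q_2+8q_3&=70\eta_4+\tfrac{233}{12}+112\zeta_3,\\
q_2+\tfrac13q_3&=-\tfrac14\eta_4-\tfrac{425}{288}-\tfrac{14}3\zeta_3.
\end{aligned}
$$

The left side of the second is $72$ times that of the third minus $16$ times that of the first. This gives $90\eta_4=-\frac{537}4$, and so

$$
\eta_4=-\tfrac{179}{120},\qquad q_2=-\tfrac{439}{240}+7\zeta_3,\qquad q_3=\tfrac{523}{240}-35\zeta_3.
$$

This establishes (1.2) and (1.3). By (3.7), the first omitted order changes $F(t)$ by a relative amount $a^5$ times a polynomial in $z$. Its coefficient is therefore bounded along the whole flow.

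### The off-critical structure constant

To compare with (1.1), put $\hat g=\pi bPg=y\,[1-\frac y2+2yq(-1)]\,\frac{1+z}2$ and expand (1.2) in $\hat g$ and $y$. The result is

$$
\dot g=yg-\pi C(g)\,g^2,\qquad C(g)=bP\,\big(1+C_1\hat g+C_2\hat g^2+C_3\hat g^3+C_4\hat g^4+\dots\big), \tag{3.13}
$$

where, omitting terms in the bracket of total degree five or more,

$$
\begin{aligned}
C_1&=\tfrac12+\tfrac76y+\big(\tfrac{27}{16}-\tfrac72\zeta_3\big)y^2+\big(\tfrac{767}{384}+\tfrac78\zeta_3\big)y^3,\\
C_2&=-\tfrac5{24}-\big(\tfrac5{32}-\tfrac{35}8\zeta_3\big)y+\big(\tfrac{425}{384}-\tfrac{35}4\zeta_3\big)y^2,\\
C_3&=-\tfrac18-\tfrac74\zeta_3-\big(\tfrac{3079}{1920}-\tfrac{105}8\zeta_3\big)y,\\
C_4&=\tfrac{2359}{5760}-\tfrac{49}8\zeta_3.
\end{aligned}
$$

The function $C(g)$ plays the role of the undetermined coefficient in (1.1), now in a specified scheme and without truncation.

Solving (3.13) to third order in $\lambda$ shows that the next term in the bracket of (2.6) is

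$$
(10-3yC_1)\Big(\frac{\pi bP\lambda e^{yt}}{y}\Big)^2.
$$

With $\varepsilon=y/2$, its two leading orders are $\frac12\lambda^2e^{2yt}\big(\frac{80\pi^2}{3\varepsilon^2}-\frac{88\pi^2}{\varepsilon}\big)$. This is what Poghossian [5] found by direct integration of the four-point function. The expression for $C_1$ gives three further orders of that integral.

## 4 Finite volume and coset models

### The finite size central charge

On a circle of circumference $L$, write the ground state energy, with its bulk term removed, as $-\pi c_{\rm eff}/6L$. Put $t=\ln(L/2\pi)$. Conformal perturbation theory gives [3,15]

$$
c_{\rm eff}=c_m+12\pi^2\gamma\big(1-\tfrac y2\big)^2\gamma(y-1)\,\lambda^2e^{2yt}-2\pi^3b\,\gamma\big(\tfrac12-\tfrac y4\big)^3\gamma\big(\tfrac{3y}4-\tfrac12\big)\lambda^3e^{3yt}+\dots,
$$

and the infra-red expansion again follows from $a\to-a$.

The function $c_{\rm eff}$ is a power series in $u$ and $y$, and it has no linear term at either fixed point. Its derivative with respect to $u$ is therefore divisible by $B$. It follows that $\tilde F=-\dot c_{\rm eff}/6\pi^2$ has the form (2.4). It also satisfies (2.7), and

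$$
\tilde F=y^2\lambda^2e^{2yt}\Big(U-\frac{4\pi bV}y\lambda e^{yt}+\dots\Big),\qquad 
U=\frac1{P(1-y)^2},\qquad V=\frac{\omega(3y/2)}{Q\,\omega(y/2)^3(1-\frac32y)^2}.
$$

Section 3 now applies with $\lambda\to\sqrt U\lambda$ and $S\to SV/(PU^{3/2})$, together with the corresponding infra-red replacements. Thus $\ln S$ gains the term

$$
3\ln(1-y)-2\ln(1-\tfrac32y)-\tfrac32\zeta_3y^3+O(y^5),
$$

and $f$ gains $(\ln U)/2y$. The new data are

$$
S_2=\tfrac{11}2,\quad S_3=\tfrac{73}2-40\zeta_3,\quad S_4=\tfrac{1511}8+160\zeta_3,\quad \tau_1=\tfrac78,\quad\tau_3=\tfrac{277}{48}+\tfrac{10}3\zeta_3.
$$

Equations (3.10)–(3.12) are again overdetermined and again consistent. Their solution is

$$
\begin{gathered}
\eta_2=\tfrac12,\qquad\eta_4=-\tfrac{67}{120},\qquad q_0=\tfrac34,\qquad q_1=-\tfrac92+5\zeta_3,\\
q_2=-\tfrac{727}{240}-5\zeta_3,\qquad q_3=\tfrac{2153}{80}+25\zeta_3.
\end{gathered}\tag{4.1}
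$$

With these values, and with $t(z)$ given by (3.3) with $\lambda\to\sqrt U\lambda$,

$$
c_{\rm eff}=c_m-\frac{9\eta^2}{m(m^2-1)}\int_{-1}^z\frac{(1-w^2)\,dw}{1-aw+2a(1-w^2)q(w)}+O(m^{-8}). \tag{4.2}
$$

### The coset models

The model $SU(2)_k\times SU(2)_l/SU(2)_{k+l}$ has an analogous flow, in which $l\to l-k$ [16,6]. The minimal models are the case $k=1$, and the $N=1$ superconformal series is the case $k=2$. With $m=l+2$,

$$
y=\frac4{m+k},\qquad y'=-\frac4{m-k},\qquad c_{UV}-c_{IR}=\frac{12k^2}{m(m^2-k^2)},
$$

$$
b=\frac4{\sqrt3}\,\frac{(l-k)^2}{kl(k+l)}\,PQ^{1/2}.
$$

The last formula follows from (2.5). The current $lJ_k-kJ_l$ is the product of the chiral perturbing field and the spin one field of $SU(2)_{k+l}$. At fixed $k+l$, the square of its normalised three-point coefficient is proportional to $(l-k)^2/kl$, and so is $b$. The Coulomb gas again gives the infra-red data by $m\to-m$.

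Take $g_0=\sqrt3k/(\pi\sqrt{m^2-k^2})$, and replace $m-z$ by $m-kz$ in (3.2). Conditions (3.4) and (3.5) then keep their form in the variables $ka$ and $q/k$, with

$$
S=\frac{(1+ka)^{3/2}\,(1-(k+2)a)^2}{(1-ka)^{1/2}(1-2a)(1+(k-2)a)}\,P^2Q^{1/2}.
$$

In the expansion of $S$ in powers of $a$,

$$
S_2=-\tfrac12k^2-6k,\qquad S_3=\tfrac12k^3+4k^2-12k+56\zeta_3.
$$

The rescaled equations are $9\eta_2=S_2-k^2$, $8q_0=\eta_2+S_2$ and $8q_1=k\eta_2-S_3$. They give the four-loop equation for the two-point function at every $k$:

$$
\eta_2=-\frac{k(k+4)}6,\qquad q_0=-\frac{k(k+10)}{12},\qquad q_1=-\frac{k(k-2)(k+9)}{12}-7\zeta_3. \tag{4.3}
$$

This allows an independent test. When both levels are large with $k/m=\tanh\sigma$ fixed, the flow is known to all orders in a sigma model coupling $\nu$. With $d=e^{-2\sigma}$, the $\beta$-function is [17]

$$
\dot\nu=y\nu\,\frac{[1+(1-2d)\nu]\,[1+(1+2d)\nu]\,(1-d^2\nu)}{[1+(1-2d^2)\nu]^2},
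$$

and the metric is proportional to $(1-d^2)^2(1-\nu)^{-2}[1+(1-2d^2)\nu]^{-2}$ [18]. Hence $\sigma(1+z)=\ln\frac{1-\nu}{1+(1-2d^2)\nu}$, and

$$
\frac{dt}{dz}=\frac m2\,\frac{\sigma\sinh\sigma\;e^{-\sigma z}}{\sinh[\sigma(1+z)]\,\sinh[\sigma(1-z)]},\qquad \eta=\frac{\sigma}{\sinh\sigma}.
$$

Expanding in $k/m$ gives polynomials of the degrees required by (3.2). The coefficients $\eta_2=-k^2/6$, $q_0=-k^2/12$ and $q_1=-k^3/12$ are the leading terms of (4.3). The next ones are

$$
\eta_4=-\tfrac{11}{120}k^4,\qquad q_2=-\tfrac{11}{240}k^4,\qquad q_3=\tfrac7{240}k^4.
$$

They satisfy the rescaled five-loop equations in (3.10) and (3.11), with $S\to\sqrt{(1+ka)(1-ka)^3}\,/(1-ka)\cdot\frac{1-ka}{\sqrt{1-k^2a^2}}\cdot\sqrt{\frac{1+ka}{1-ka}}\cdot(1-ka)^0$ replaced by its large level form $S=(1+ka)^{1/2}(1-ka)^{3/2}$, for which $S_2=-k^2/2$ and $S_4=-k^4/8$.

## 5 Conclusion

We have determined the renormalisation group equation for the flow $\mathcal M_m\to\mathcal M_{m-1}$ through five loops, with no truncation of the operator space. At each order the unknown part of the equation is a polynomial of bounded degree, which is fixed by data at the two ends of the flow. This gives the higher order coefficient left open in (1.1), the two-point function of the perturbing field at all scales, and the finite size central charge.

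The first four loops use only renormalisability, conformal data and the $c$-theorem. The fifth also uses the exact coupling relation (2.8). The results are expansions in $1/m$, and they are not expected to be accurate for small $m$.

The uniqueness statement of section 3 shows that each further order of conformal perturbation theory, if known exactly in $m$, is worth two loops. The integrated four-point function of $\Phi_{(1,3)}$ would therefore give six and seven loops.
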